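\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Point}[Lemma]{}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\QHom}{QHom}
\DeclareMathOperator{\QEnd}{QEnd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{V}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\avg}{avg}
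\newcommand{\alg}{{\rm alg}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\der}{{\rm der}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ulM}{\underline{M}}
\newcommand{\ulN}{\underline{N}}
\newcommand{\ulHM}{\underline{\hat M}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}

\begin{document}
\title{Local monodromy of $A$-motives and the Tate conjecture at a single place}
\author{Claude}
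\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taguchi and Tamagawa proved that the homomorphisms between $A$-motives over a global function field $K$ are detected by the action of the absolute Galois group on their $v$-adic realizations. We ask how much is detected by the decomposition group at one place $w$ above $v$, or equivalently by one local shtuka. For motives with complex multiplication the local action and its periods were computed by Hartl and Singh.

We determine the Zariski closure of the local action for every $A$-motive with connected reductive monodromy group, at every place in an explicit set of density one. The answer depends only on the Newton and Hodge cocharacters. It yields the transcendence degree of the $v$-adic periods and, under a necessary condition on the Hodge cocharacter, the Tate conjecture over the local field $K_w$. We also prove the function field analog of the local indecomposability expected by Coleman and Greenberg, and we show for most Hodge types that a motive with monodromy group $\GL_r$ is determined up to geometric isogeny by a single local shtuka.
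\end{abstract}

\section{Introduction}

Let $X$ be an abelian variety over a number field $K$ with good reduction at a place $w$ above $p$. By the theorem of Faltings, the Galois action on the $p$-adic Tate module of $X$ determines its endomorphism algebra over $\BQ_p$ and its isogeny class. The $p$-adic periods of $X$ are governed by a smaller group, the Zariski closure of the image of the decomposition group at $w$. If $X$ has complex multiplication, this local group is commutative and is described by Lubin-Tate theory. Colmez's computation \cite{Colmez93} of the valuations of periods starts from this description. Without complex multiplication much less is known. For an elliptic curve with ordinary reduction, Serre-Tate theory shows that the local group is a Borel subgroup of $\GL_2$; see \cite[Chapter~IV, Appendix]{Serre68}. For ordinary modular forms of higher weight the corresponding statement is a question of Coleman and Greenberg, see \cite{Coleman96,GV04}, which to our knowledge is open. The difficulty is that any unexpected local symmetry amounts to the vanishing of a $p$-adic period.

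In this article we treat the problem over function fields, for motives of any rank and any weights. Let $C$ be a smooth projective geometrically irreducible curve over $\BF_q$ with function field $Q$, and let $A\subset Q$ be the ring of functions with no pole outside a fixed closed point $\infty$. Let $\gamma\colon Q\to K$ be a finite field extension. On $A_K:=A\otimes_{\BF_q}K$ we have the endomorphism $\sigma(a\otimes b)=a\otimes b^q$ and the ideal $\CJ:=\ker(\gamma\otimes{\rm id}\colon A_K\to K)$. The following notion goes back to Anderson~\cite{Anderson86}.

\begin{Definition}
An \emph{$A$-motive} $\ulM=(M,\tau)$ of rank $r$ over $K$ consists of a projective $A_K$-module $M$ of rank $r$ and an isomorphism $\tau\colon\sigma^*M\isoto M$ over the complement of $\Var(\CJ)$. The exponents of the $r$ elementary divisors of $\tau$ at $\CJ$ are the \emph{Hodge-Pink weights} of $\ulM$. We write $\langle\ulM\rangle$ for the Tannakian category generated by $\ulM$ inside the category of $A$-motives up to isogeny, whose groups of morphisms are denoted $\QHom_K$.
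\end{Definition}

For a place $v\ne\infty$ of $Q$, with completion $Q_v$ and residue field $\BF_v$, the $v$-adic realization $V_v\ulM:={\rm H}^1_v(\ulM,Q_v)$ is an $r$-dimensional representation of $\sG_K:=\Gal(K^\sep/K)$. For a place $w$ of $K$ above $v$ we let
\[
H_w\;\subset\;G_v\;\subset\;\GL(V_v\ulM)
\]
be the Zariski closures of the images of $\sG_{K_w}$ and of $\sG_K$.

The global group is well understood. Taguchi~\cite{Taguchi95} and Tamagawa~\cite{Tamagawa94} proved the Tate conjecture for $A$-motives. Stalder~\cite{Stalder10} showed that $G_v$ is the Tannakian group of $\langle\ulM\rangle$ for the fiber functor $V_v$, and that its identity component is reductive if $\ulM$ is semi-simple with separable endomorphism algebra. In particular the groups $G_v$ for different $v$ are forms of each other. For a Drinfeld module with $\End_{K^\alg}=A$ one has $G_v=\GL_r$ by Pink~\cite{Pink97}. At the place $\infty$, the analog of the Hodge conjecture is known by \cite{HartlJuschka}, and the transcendence degree of the periods by Papanikolas~\cite{Papanikolas08}.

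At a finite place $w$ of good reduction the action of $\sG_{K_w}$ is encoded in the \emph{local shtuka} of $\ulM$, the analog of a $p$-divisible group; see \cite{GL11,Hartl11,HartlKim}. In their work on the analog of Colmez's product formula, Hartl and Singh~\cite{HartlSingh} computed the action of inertia and the $v$-adic periods when $\ulM$ has complex multiplication. Our aim is to determine $H_w$ without this assumption. Roughly speaking, the Hodge-Newton filtration of Katz~\cite{Katz79} gives an upper bound for $H_w$, and we show that this bound is attained at almost all places.

\medskip

To state the results, \emph{we assume for the rest of the introduction that $G_v$ is connected and reductive}. Connectedness can always be achieved by a finite extension of $K$. Let $\ulM$ have good reduction at $w$, let $k$ be the residue field at $w$, and let $\Omega:=Q_v^\sep$. The reduction of $\ulM$ carries the linear Frobenius operator $F:=\tau^{[k:\BF_q]}$, whose characteristic polynomial has coefficients in $Q$. The \emph{slope} of an eigenvalue $\lambda$ is $v(\lambda)/[k:\BF_v]$. As explained in \ref{PointGroups} below, $F$ can be viewed as an element of $H_w(\Omega)$.

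\begin{Definition}\label{DefMaxRank}
A place $w$ of good reduction has \emph{maximal rank} if the eigenvalues of $F$ generate a multiplicative group whose rank equals the rank of $G_v$.
\end{Definition}

At such a place $F$ generates a Zariski dense subgroup of a maximal torus $T$ of $G_{v,\Omega}$. The slopes define the \emph{Newton cocharacter} $\nu\in X_*(T)_\BQ$, and we choose a set $\Delta$ of simple roots for which $\nu$ is dominant. Every $Q_v$-embedding $\iota\colon\Omega\to K_w^\alg$ gives rise to a dominant \emph{Hodge cocharacter} $\mu_\iota\in X_*(T)$, whose weights on $V_v\ulM\otimes\Omega$ are the Hodge-Pink weights; see \ref{PointCochar}. Let $\bar\mu$ be the average of the $\mu_\iota$. Mazur's inequality says that $\bar\mu-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with $c_\alpha\ge0$. We set $\Delta_1:=\{\alpha\in\Delta\colon c_\alpha>0\}$ and
\begin{equation}\label{EqSigma}
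\Sigma\;:=\;\bigl\{\,\text{roots }\alpha\text{ such that }\langle\alpha,\nu\rangle<0\text{ or }\alpha\in\BZ\Delta_1\,\bigr\}.
\end{equation}
Our main result is the following

\begin{Theorem}\label{MainThm}
\begin{enumerate}
\item The places of maximal rank have Dirichlet density one.
\item If $w$ has maximal rank, then $H_{w,\Omega}$ is generated by $T$ and the root subgroups $U_\alpha$ with $\alpha\in\Sigma$. It is connected of dimension $\rk G_v+\#\Sigma$.
\end{enumerate}
\end{Theorem}

The group $H_w$ is often much smaller than $G_v$. For example, it is solvable when $\nu=\bar\mu$. Nevertheless the two groups usually have the same invariants. So the Tate conjecture holds over the local field.

\begin{Theorem}\label{ThmTate}
For a place $w$ of maximal rank the following are equivalent.
\begin{enumerate}
\item The image of $\bar\mu$ in every simple factor of the adjoint group of $G_{v,\Omega}$ is non-trivial.
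\item For all $\ulN,\ulN'\in\langle\ulM\rangle$ one has $\;\QHom_K(\ulN,\ulN')\otimes_QQ_v\isoto\Hom_{\sG_{K_w}}(V_v\ulN,V_v\ulN')$.
\end{enumerate}
\end{Theorem}

Condition (a) holds at every place if the adjoint group is absolutely simple, $V_v\ulM$ is absolutely irreducible and the Hodge-Pink weights are not all equal. The target in (b) is also the space of morphisms between the associated isocrystals with Hodge-Pink structure. So (b) can equally be read as a $v$-adic Hodge conjecture.

Theorem~\ref{MainThm} has consequences for the periods studied in \cite{HartlSingh}. Let $z\in Q$ be a uniformizer at $v$, let $\zeta:=\gamma(z)$, and let $\BC_v$ be the completion of $K_w^\alg$. The \emph{$v$-adic periods} of $\ulM$ are the matrix coefficients $\langle\omega,u\rangle_v\in\BC_v\dpl z-\zeta\dpr$ of the comparison isomorphism between the $v$-adic and the de Rham realization.

\begin{Corollary}\label{CorPeriods}
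Let $w$ have maximal rank.
\begin{enumerate}
\item The $v$-adic periods of $\ulM$ generate a field of transcendence degree $\rk G_v+\#\Sigma$ over $K_w\dpl z-\zeta\dpr$.
\item If $\ulM$ is pure and its local shtuka at $w$ has complex multiplication, then $\ulM$ has complex multiplication.
\end{enumerate}
\end{Corollary}

For large monodromy groups a weaker condition on $F$ suffices to find all local subrepresentations.

\begin{Theorem}\label{ThmSubreps}
Assume that $G_v\supset\SL_r$ and that $F$ has $r$ distinct eigenvalues. Then the $i$-dimensional $\sG_{K_w}$-stable subspaces of $V_v\ulM\otimes\Omega$ are exactly the sums of $i$ eigenlines of $F$ whose slopes add up to the sum of the $i$ smallest Hodge-Pink weights. In particular:
\begin{enumerate}
\item $V_v\ulM$ is absolutely irreducible under $\sG_{K_w}$ if and only if the Newton and Hodge polygons meet only at their end points.
\item $\End_{\sG_{K_w}}(V_v\ulM)=Q_v$, unless all Hodge-Pink weights are equal.
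\end{enumerate}
\end{Theorem}

For $r=2$ and distinct Hodge-Pink weights, part (b) shows that the local representation is non-split at \emph{every} ordinary place. This answers the analog of the question of Coleman and Greenberg. For Drinfeld modules we obtain a local counterpart to Pink's open image theorem.

\begin{Corollary}\label{CorDrinfeld}
Let $\ulM$ be the motive of a Drinfeld module of rank $r\ge2$ over $K$ with $\End_{K^\alg}=A$. At every place $w$ of good ordinary reduction, the image of inertia is open in the group $Q_v^\times\ltimes Q_v^{r-1}$ of all automorphisms of $V_v\ulM$ which fix the unramified hyperplane pointwise.
\end{Corollary}

Finally, for most Hodge types one local shtuka remembers the whole motive.

\begin{Theorem}\label{ThmIsogeny}
Assume that $G_v=\GL_r$, that every Hodge-Pink weight of $\ulM$ has multiplicity at most $r-2$, and that $w$ has maximal rank. Let $\ulM'$ be a semi-simple $A$-motive over $K$ with good reduction at $w$. If the local shtukas of $\ulM$ and $\ulM'$ at $w$ are isogenous, then $\ulM$ and $\ulM'$ become isogenous over a finite extension of $K$.
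\end{Theorem}

The proofs rest on two observations. First, the reduction of $\ulM$ gives the crystalline realization a structure over a global field, and a subgroup which contains a maximal torus is automatically algebraic for this structure. So $H_w$ is determined by the \emph{algebraic} Frobenius eigenlines which it stabilizes in tensor constructions. Second, the Hodge degree of such a line is as small as the motive it generates allows. Weak admissibility then turns the stability of the line into an equation between $\nu$ and $\bar\mu$.

The second observation needs a transcendence result, Proposition~\ref{PropIndep}. It is a variant of the lifting theorems in Mahler's method, due to Nishioka and Philippon over number fields, see \cite{AF23}, and to Fernandes~\cite{Fernandes1,Fernandes2} in positive characteristic. It is also close to the criterion of Anderson, Brownawell and Papanikolas~\cite{ABP04}. We include a short proof, but claim no novelty for the method. Crystalline periods of particular $t$-motives have been studied by Chang, Wei and Yu~\cite{CWY24}, Wei~\cite{Wei26} and Matsuzuki~\cite{Matsuzuki26}. The use of Frobenius tori goes back to Serre~\cite{Serre81}, and the passage from Theorem~\ref{MainThm} to Theorem~\ref{ThmTate} is an instance of the epimorphic subgroups of Bien and Borel~\cite{BienBorel}. The shape of Theorem~\ref{MainThm} resembles D'Addezio's parabolicity theorem~\cite{DAddezio23}, which concerns the monodromy of an $F$-isocrystal over a whole variety.

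The article is organized as follows. Section~\ref{SectRankTwo} illustrates the results in rank two and shows that some condition on $w$ is needed. In Section~\ref{SectLocSht} we recall the local theory and set up the monodromy groups. In Section~\ref{SectPeriods} we decide which algebraic lines are stable under the local group. Theorems~\ref{MainThm} and \ref{ThmTate} and Corollary~\ref{CorPeriods} are proved in Section~\ref{SectMonodromy}, and the remaining results in Section~\ref{SectGL}. Three auxiliary lemmas are deferred to Appendix~\ref{Appendix}.

\section{Drinfeld Modules of Rank Two}\label{SectRankTwo}

Let $A=\BF_q[t]$ and $\theta:=\gamma(t)$. Let $\ulM$ be the motive of a Drinfeld module $\varphi$ of rank $2$ without complex multiplication over $K^\alg$. Then $G_v=\GL_2$ and $\bar\mu=(1,0)$.

At an ordinary place the two eigenvalues of $F$ are conjugate over $Q$ and have slopes $1$ and $0$. So they are multiplicatively independent and $w$ has maximal rank. Here $\nu=\bar\mu$, and $\Sigma$ consists of the negative root. Theorem~\ref{MainThm} says that $H_w$ is a Borel subgroup, that is, the connected-\'etale sequence does not split up to isogeny. The periods have transcendence degree $3$.

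At supersingular places our results can fail. Let $K=\BF_{q^2}(\theta)$ and $\varphi_t=\theta+\theta\tau+(\theta+1)\tau^2$. The invariant $j(\varphi)=\theta^{q+1}/(\theta+1)$ is not integral, so $\varphi$ has no complex multiplication. At the place $w\colon\theta=0$ the reduction is $\varphi_t=\tau^2$, and $F$ is the scalar $t$. The endomorphisms of the isocrystal therefore form a $Q_v$-algebra of dimension $4$. One of them comes from the local shtuka if and only if it preserves the Hodge line in the de Rham realization over $K_w$. Since $[K_w:Q_v]=2$, this imposes only two $Q_v$-linear conditions. Thus $\End_{\sG_{K_w}}(V_v\ulM)$ has dimension at least $2$, whereas $\QEnd_K(\ulM)=Q$.

\section{Local Shtukas and Monodromy Groups}\label{SectLocSht}

\begin{Point}
In Sections~\ref{SectLocSht} and \ref{SectPeriods} we assume only that $G_v$ is connected and that $\ulM$ has good reduction at $w$. We write $L:=K_w=k\dpl\pi\dpr$ with $\pi\in K$, and $R:=k\dbl\pi\dbr$. Replacing $K$ by the compositum $kK\subset L$ changes neither $G_v$ nor $H_w$, so we assume $k\subset K$. We set
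\[
q_v:=\#\BF_v\,,\qquad f:=[k:\BF_v]\,,\qquad\varrho:=\#k\,,\qquad\hat\sigma:=\sigma^{[\BF_v:\BF_q]},\qquad s:=z-\zeta\,.
\]
It is important to keep the coefficients apart from the base. On the side of the coefficients, $\Omega$ is a separable closure of $k\dpl z\dpr=Q_v\otimes_{\BF_v}k$, and $Q^\sep$ is the separable closure of $Q$ in $\Omega$. It contains the field $Q_k:=Q\otimes_{\BF_q}k$. On the side of the base we fix $K^\alg\subset L^\alg$. The letter $\iota$ always denotes an embedding $\Omega\to L^\alg$ which extends $\gamma\colon Q_v\to L$. These embeddings form a torsor under $\Gal(\Omega/Q_v)$, and $\avg_\iota$ denotes the average of a locally constant function on it.
\end{Point}

\begin{Point}\label{PointLocSht}
We recall the local theory from \cite[\S\S\,2, 4--6]{HartlKim}. A \emph{local shtuka} $\ulHM$ over $R$ is a finite free $R\dbl z\dbr$-module $\hat M$ with an isomorphism $\hat\tau\colon\hat\sigma^*\hat M[\frac1s]\isoto\hat M[\frac1s]$. An $A$-motive with good reduction gives one by completing its model over $A_R:=A\otimes_{\BF_q}R$ at $v$; see \cite[Example~3.2]{HartlSingh}. Its Galois representation $V_v\ulHM$ is the restriction of $V_v\ulM$ to $\sG_L$.

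The \emph{isocrystal} of $\ulHM$ is $\hat D:=\hat M\otimes_{R\dbl z\dbr}k\dpl z\dpr$ with the map $\hat\tau_D$ induced by $\hat\tau$. There is a unique Frobenius equivariant isomorphism
\[
\delta\colon\;\hat D\otimes k\dpl z\dpr\dbl\pi\dbr\;\isoto\;\hat M\otimes k\dpl z\dpr\dbl\pi\dbr
\]
which is the identity modulo $\pi$. As functions of $z$, the matrix entries of $\delta^{\pm1}$ extend meromorphically to the punctured open unit disc over $L$, with poles only at the points $\zeta^{q_v^i}$ for $i\ge0$. So $\hat\sigma^*\delta$ identifies $\Fp:=\hat\sigma^*\hat D\otimes L\dbl s\dbr$ with $\hat\sigma^*\hat M\otimes L\dbl s\dbr$. The \emph{Hodge-Pink lattice} is $\Fq:=\hat\tau^{-1}(\hat M\otimes L\dbl s\dbr)\subset\Fp[\frac1s]$.

For a sub-isocrystal $D'\subset\hat D$ put $\Fp':=\hat\sigma^*D'\otimes L\dbl s\dbr$ and $\Fq':=\Fq\cap\Fp'[\frac1s]$. Define $t_N(D'):=\ord_z\det(\hat\tau_D|D')$, and define $t_H(D')$ by $\det\Fp'=s^{t_H(D')}\det\Fq'$. The triple $(\hat D,\hat\tau_D,\Fq)$ is \emph{weakly admissible}, which means that $t_H(D')\le t_N(D')$ for all $D'$, with equality for $D'=\hat D$.
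\end{Point}

\begin{Theorem}\label{ThmFontaine}
\begin{enumerate}
\item The tensor functor $V_v$ from local shtukas over $R$ up to isogeny to $Q_v$-linear representations of $\sG_L$ is fully faithful, and its essential image is stable under subquotients.
\item The functor $\ulHM\mapsto(\hat D,\hat\tau_D,\Fq)$ is a tensor equivalence from local shtukas up to isogeny onto the abelian category of weakly admissible triples. The subobjects of a triple are the sub-isocrystals $D'$ with $t_H(D')=t_N(D')$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) is \cite[Theorem~4.20]{HartlKim} together with Lemma~\ref{LemSubquot}. Part (b) is due to Genestier and Lafforgue~\cite{GL11} and to Hartl~\cite[Theorems~2.2.5 and 2.5.3]{Hartl11}; see also \cite[\S\S\,5, 6]{HartlKim}.
\end{proof}

For a motive, both $\hat D$ and $\delta$ are defined over the global field $Q_k$.

\begin{Lemma}\label{LemFiberFunctor}
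Every object $\ulN$ of $\langle\ulM\rangle$ has a model $\CN$ over $A_R$ with good reduction, and $D(\ulN):=\CN\otimes_{A_R}Q_k$ defines a fiber functor on $\langle\ulM\rangle$. There is a unique $\tau$-equivariant isomorphism $\delta\colon D(\ulN)\otimes Q_k\dbl\pi\dbr\isoto\CN\otimes Q_k\dbl\pi\dbr$ which is the identity modulo $\pi$. It is compatible with morphisms and tensor products, and it induces the isomorphism $\delta$ of \ref{PointLocSht}.
\end{Lemma}

\begin{proof}
Good reduction is preserved by sums, duals and tensor products. Let $\ulN$ have a good model $\CN$ and let $\ulN'\subset\ulN$ be a saturated submotive. The reflexive hulls of $\CN\cap N'_L$ and of $\CN/(\CN\cap N'_L)$ are locally free, because $A_R$ is regular of dimension two. At the prime ideal $(\pi)$ the matrix of $\tau$ on $\CN$ is invertible and block triangular, so both diagonal blocks are invertible. Thus on both hulls $\tau$ is an isomorphism in codimension one outside $\Var(\CJ)$, and they are good models of $\ulN'$ and $\ulN/\ulN'$.

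A non-zero morphism $g$ satisfies $g=\tau\circ\sigma^*g\circ\tau^{-1}$. Its $\pi$-adic order $m$ with respect to good models therefore satisfies $m=qm$, so $m=0$. Hence $D$ is a well defined tensor functor, and it is exact by the preceding paragraph.

If $\Theta$ is the matrix of $\tau$ on $\CN\otimes Q_k\dbl\pi\dbr$ and $\Theta_0$ is its constant term, then the matrix of $\delta$ is the unique fixed point of the $\pi$-adic contraction $U\mapsto\Theta\,\sigma(U)\,\Theta_0^{-1}$ on the matrices $U\equiv1\bmod\pi$. The compatibilities follow from uniqueness.
\end{proof}

\begin{Point}\label{PointGroups}
Let $G$ be the Tannakian group of $\langle\ulM\rangle$ for the fiber functor $D\otimes_{Q_k}Q^\sep$. By \cite{Stalder10} it is a form of $G_v$, so it is a smooth connected group over $Q^\sep$. Let $\ulHM$ be the local shtuka of $\ulM$ at $w$, and let $H\subset G_\Omega$ be the Tannakian group of $\langle\ulHM\rangle$ for the fiber functor $\hat D\otimes\Omega$. The Frobenius $F=\hat\tau_D^f$ is a tensor automorphism of both functors, so it lies in $G(Q^\sep)\cap H(\Omega)$.

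By Theorem~\ref{ThmFontaine}(a) the Tannakian group of $\langle\ulHM\rangle$ for the fiber functor $V_v$ is the smooth group $H_w$. Since $\Omega$ is separably closed, the fiber functors $V_v\otimes\Omega$ and $\hat D\otimes\Omega$ on $\langle\ulHM\rangle$ are isomorphic. We fix an isomorphism. It identifies $H_{w,\Omega}\subset G_{v,\Omega}$ with $H\subset G_\Omega$.
\end{Point}

\begin{Point}\label{PointRealizations}
Let $W$ be a finite dimensional representation of $G$. It descends to a representation $W_E$ over a finite Galois extension $E\subset Q^\sep$ of $Q$ which contains $k$. By \cite[\S\,3]{DM82} there is an object $\ulN\in\langle\ulM\rangle$ with an action of $E$, such that $W_E$ is the direct summand of $D(\ulN)$ on which the actions of $k\subset E$ and $k\subset Q_k$ agree. The subrepresentations of $W_E$ correspond to the $E$-stable subobjects of $\ulN$.

Let $\CW$ be the analogous summand of $N\otimes\Frac(A_K)$. It is a vector space over the field $EK:=\Frac(E\otimes_kK)\subset E\dpl\pi\dpr$. On $E\dpl\pi\dpr$ the map $\phi:=\sigma^{[k:\BF_q]}$ is the $E$-linear substitution $\pi\mapsto\pi^\varrho$, and $\tau^{[k:\BF_q]}$ induces an isomorphism $\tau_\CW\colon\phi^*\CW\isoto\CW$. Now $\tau$ permutes the summands of $N\otimes\Frac(A_K)$ cyclically, and every $\tau$-stable subspace meets $N$ in a submotive. This gives a bijection
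\begin{equation}\label{EqSubobjects}
\{\,\CW'\subset\CW\colon\ \tau_\CW(\phi^*\CW')=\CW'\,\}\;\longleftrightarrow\;\{\,\text{subrepresentations of }W_E\,\}.
\end{equation}

Since $E/Q$ is separable, $E\otimes_QK^\alg\dbl s\dbr$ is a product of copies of $K^\alg\dbl s\dbr$, indexed by the $Q$-embeddings $E\to K^\alg$. Let $\Fp_\iota(W)$ and $\Fq_\iota(W)$ be the components at $\iota|_E$ of $\sigma^*N\otimes K^\alg\dbl s\dbr$ and of $\tau^{-1}(N\otimes K^\alg\dbl s\dbr)$, and let $W_\iota:=\Fp_\iota(W)/s\,\Fp_\iota(W)$ be the de Rham realization. All three are exact tensor functors of $W$. For $W\ne0$ we set
\[
m_\iota(W)\;:=\;\max\{\,m\in\BZ\colon\ \Fp_\iota(W)\subset s^m\Fq_\iota(W)\,\}.
\]
For every $j\ge1$ an iterate of $\tau$ gives a map $\tau_j\colon\hat\sigma^{j*}N\to\sigma^*N$ which is an isomorphism near $\Var(\CJ)$. Take the $j\in\{1,\ldots,f\}$ for which $\iota(c)=c^{q_v^j}$ for all $c\in k$, and define
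\begin{equation}\label{EqDeltaIota}
\delta_\iota(x)\;:=\;\text{the component at $\iota$ of }\ \tau_j\bigl(\hat\sigma^{j*}\delta(x)\bigr)\qquad\text{for }x\in W_E\,.
\end{equation}
By \ref{PointLocSht} this gives an isomorphism of tensor functors $\delta_\iota\colon W\otimes L^\alg\dbl s\dbr\isoto\Fp_\iota(W)\otimes L^\alg\dbl s\dbr$. We denote its reduction modulo $s$ by $\bar\delta_\iota\colon W\otimes_\iota L^\alg\isoto W_\iota\otimes_{K^\alg}L^\alg$.
\end{Point}

\section{Periods of Frobenius Eigenvectors}\label{SectPeriods}

\begin{Proposition}\label{PropIndep}
Let $x\in W$ be an eigenvector of $F$ which generates $W$ as a representation of $G$. Then $\bar\delta_\iota(x)$ is not annihilated by any non-zero $K^\alg$-linear form on $W_\iota$.
\end{Proposition}

\begin{proof}
Choose $E$ such that $x\in W_E$, and let $\lambda\in E$ be the eigenvalue. Assume that a non-zero form $\ell$ annihilates $\bar\delta_\iota(x)$. Let $E'\subset K^\alg$ be a finite extension of $K$ which contains $\iota(E)$. The de Rham realization of every representation defined over $E$ has a natural $E'$-structure, and we take $E'$ so large that $\ell$ is defined over $E'$. Let $u$ be the place of $E'$ induced by $L^\alg$, let $j$ be as in \eqref{EqDeltaIota}, and put $a:=\pi^{q_v^j}\in E'$.

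\medskip\noindent
\emph{Step 1. The coordinates of $y:=\delta(x)\in\CW\otimes_{EK}E\dpl\pi\dpr$ are linearly independent over $EK$.}
Let $\CW'\subset\CW$ be the smallest subspace with $y\in\CW'\otimes E\dpl\pi\dpr$. From $\tau_\CW(\phi^*y)=\lambda y$ we get $\CW'\subset\tau_\CW(\phi^*\CW')$, and equality holds for reasons of dimension. The subrepresentation which corresponds to $\CW'$ under \eqref{EqSubobjects} contains $x=y\bmod\pi$. So $\CW'=\CW$.

\medskip\noindent
\emph{Step 2. The coordinates of $\bar\delta_\iota(x)$ span an $E'$-vector space of dimension at least $\varepsilon\cdot\dim W$, where $\varepsilon>0$ depends only on $E'$, $u$ and $a$.}
Choose a basis $e_1,\ldots,e_n$ of $\CW$ which generates the good model at $\pi=0$. In this basis $y\in E\dbl\pi\dbr^n$ satisfies a Mahler equation
\[
y(\pi)\;=\;\Psi(\pi)\,y(\pi^\varrho)\qquad\text{with}\quad\Psi\in\GL_n(EK)\cap\GL_n(E\dbl\pi\dbr)\,.
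\]
We view $E$ as a subfield of $E'$ via $\iota$. Every element of $EK$ is a quotient of power series with bounded coefficients. So the Taylor coefficients of $\Psi$ satisfy $|\Psi_l|_u\le c^{l+1}$ for some $c\ge1$, and by induction those of $y$ satisfy $|y_l|_u\le c^{2l}|y_0|_u$. Thus $y$ and $\Psi^{\pm1}$ converge at $a_i:=a^{\varrho^i}$ for large $i$.

The value at $a_i$ of an element $b\in K$ is $b^{q_v^j\varrho^i}$. Therefore $\Psi(a_i)^{-1}$ lies in $\GL_n(E')$ and has height $O(\varrho^i)$. By Step~1 the entries of $y$ are linearly independent over $E(\pi)$, and hence over $E'(\pi)=E'\otimes_EE(\pi)$. Lemma~\ref{LemMahler} now shows that the entries of $y(a_i)$ span an $E'$-vector space of dimension at least $\varepsilon n$.

It remains to compare $y(a_i)$ with $\bar\delta_\iota(x)$. Replacing $j$ by $j':=j+fi$ in \eqref{EqDeltaIota} multiplies $\bar\delta_\iota(x)$ by $\iota(\lambda)^i\in E'$. The $e_l$ form a basis of the relevant summand of $N$ outside finitely many points. So for large $i$ the vectors $\tau_{j'}(\hat\sigma^{j'*}e_l)$ give an $E'$-rational basis of $W_\iota$. In this basis $\iota(\lambda)^i\,\bar\delta_\iota(x)$ has the coordinates $y(a_i)$.

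\medskip\noindent
\emph{Step 3.} Let $W^{(m)}\subset W^{\otimes m}$ be the subrepresentation generated by $x^{\otimes m}$. It is defined over $E$. Let $b_m$ be its dimension. The algebra $\bigoplus_m(W^{(m)})^\vee$ is the homogeneous coordinate ring of the closure of the orbit $G\cdot[x]$ in $\BP(W)$. Since $G$ is smooth and connected, this algebra is geometrically integral. Moreover $b_m$ is a polynomial in $m$ for large $m$.

All fiber functors become isomorphic over $K^\alg$. So the algebra $\bigoplus_m(W^{(m)}_\iota)^\vee$ and its $E'$-form $B=\bigoplus_mB_m$ are domains as well. Evaluation at $\bar\delta_\iota(x)$ is a homomorphism of $E'$-algebras $B\to L^\alg$ which annihilates $\ell\cdot B_{m-1}$. The image of $B_m$ therefore has dimension at most $b_m-b_{m-1}$. This image is spanned by the coordinates of $\bar\delta_\iota(x^{\otimes m})$. So Step~2, applied to $x^{\otimes m}\in W^{(m)}$, gives $b_m-b_{m-1}\ge\varepsilon b_m$ for all $m$. This contradicts the polynomial growth of $b_m$.
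\end{proof}

Let $\CP_\iota$ be the $G$-torsor over $K^\alg$ of tensor isomorphisms from $W\mapsto W\otimes_\iota K^\alg$ to $W\mapsto W_\iota$. Then $\bar\delta_\iota\in\CP_\iota(L^\alg)$.

\begin{Corollary}\label{CorTorsor}
If $F$ is diagonalizable over $Q^\sep$, then $\bar\delta_\iota$ lies on no proper closed $F$-stable $K^\alg$-subvariety of $\CP_\iota$.
\end{Corollary}

\begin{proof}
Every function on $\CP_\iota$ has the form $p\mapsto\ell(p(x))$ with $x\in W$ and $\ell\in W_\iota^\vee$ for some $W$. Decomposing $x$ into eigenvectors decomposes the function into eigenfunctions of $F$. So a non-zero $F$-stable ideal contains a non-zero function of this form for which $x$ is an eigenvector. We may replace $W$ by the subrepresentation generated by $x$. Then the function does not vanish at $\bar\delta_\iota$ by Proposition~\ref{PropIndep}.
\end{proof}

Since $F\in H$, every $H$-stable line is an eigenline of $F$. For the algebraic eigenlines we now obtain a numerical criterion.

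\begin{Theorem}\label{ThmLines}
Let $x\in W$ be an eigenvector of $F$ with eigenvalue $\lambda$, which generates $W$ as a representation of $G$. Then
\[
v(\lambda)/f\;\ge\;\avg_\iota m_\iota(W)\,,
\]
and equality holds if and only if the line $\Omega\,x$ is stable under $H$.
\end{Theorem}

\begin{proof}
Choose $E$ and $\ulN$ as in \ref{PointRealizations} with $x\in W_E$, and let $E_v$ be the closure of $E$ in $\Omega$. The representation $W\otimes\Omega$ of $H$ corresponds to that summand of the local shtuka of $\ulN$ on which $E\otimes_QQ_v$ acts through $E_v$. The isocrystal of this summand is a module over $k\dpl z\dpr\otimes_{Q_v}E_v\cong E_v^f$. Its $f$ components are permuted cyclically by $\hat\tau_D$, and one of them is $W_E\otimes_EE_v$. So $x$ generates an $E_v$-stable sub-isocrystal $D'$ which is free of rank one over this ring. The line $\Omega\,x$ is $H$-stable if and only if $D'$ is a subobject. By Theorem~\ref{ThmFontaine}(b) we have $t_H(D')\le t_N(D')$, with equality exactly in this case.

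On $D'$ the operator $F=\hat\tau_D^f$ is multiplication by $\lambda$, so $t_N(D')=[E_v:Q_v]\cdot v(\lambda)/f$. The Hodge degree can be computed over $L^\alg\dbl s\dbr$, where the lattices decompose according to the embeddings of $E_v$. The component of $\Fp'$ at $\iota$ is generated by $\delta_\iota(x)$. Thus
\[
t_H(D')\;=\;[E_v:Q_v]\cdot\avg_\iota\ \max\{\,m\colon\ \delta_\iota(x)\in s^m\Fq_\iota(W)\otimes L^\alg\dbl s\dbr\,\}.
\]
For $m=m_\iota(W)$ the $K^\alg$-linear map $W_\iota\to s^m\Fq_\iota(W)/s^{m+1}\Fq_\iota(W)$ is non-zero. By Proposition~\ref{PropIndep} it does not annihilate $\bar\delta_\iota(x)$. So the maximum equals $m_\iota(W)$.
\end{proof}

\section{The Local Monodromy Group}\label{SectMonodromy}

\begin{Point}\label{PointCochar}
From now on $G$ is connected and reductive. In this section we also assume that the Zariski closure of the group generated by $F$ is a torus $S$. This holds at places of maximal rank, because there a power of $F$ generates a maximal torus, which is its own centralizer. At any other place of good reduction it holds after a constant field extension of $K$.

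Choose a maximal torus $T\supset S$ of $G$. Define $\nu\in X_*(S)_\BQ$ by $\langle\chi,\nu\rangle=v(\chi(F))/f$ for all characters $\chi$, and choose simple roots $\Delta$ for which $\nu$ is dominant. The ring $K^\alg\dbl s\dbr$ is strictly henselian and $G$ is smooth. So both $\Fp_\iota$ and $\Fq_\iota$ are isomorphic to the standard fiber functor over this ring. By the Cartan decomposition there is a unique dominant $\mu_\iota\in X_*(T)$ such that $\Fq_\iota=\mu_\iota(s)^{-1}\Fp_\iota$ in a suitable trivialization of $\Fp_\iota$. Consequently
\[
m_\iota(W)\;=\;\min\{\,\langle\chi,\mu_\iota\rangle\colon\ \chi\text{ is a weight of $T$ on }W\,\}.
\]
We put $\bar\mu:=\avg_\iota\mu_\iota$. Let $\chi$ be antidominant. The inequality in Theorem~\ref{ThmLines}, applied to the lowest weight vector of the irreducible representation with lowest weight $\chi$, reads $\langle\chi,\nu\rangle\ge\langle\chi,\bar\mu\rangle$. This gives Mazur's inequality $\bar\mu-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with $c_\alpha\ge0$. We define $\Delta_1$ and $\Sigma$ as in \eqref{EqSigma}, and we set $\Delta_0:=\{\alpha\in\Delta\smallsetminus\Delta_1\colon\langle\alpha,\nu\rangle=0\}$.
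\end{Point}

\begin{Lemma}\label{LemRoots}
\begin{enumerate}
\item Every $\alpha\in\Delta_0$ is orthogonal to $\Delta_1$ and satisfies $\langle\alpha,\mu_\iota\rangle=0$ for all $\iota$.
\item Every connected component of $\Delta_1$ contains a root $\alpha$ with $\langle\alpha,\bar\mu\rangle>0$.
\item The set $\Sigma$ contains all roots $\alpha$ with $\langle\alpha,\bar\mu\rangle<0$. The group generated by $T$ and the $U_\alpha$ with $\alpha\in\Sigma$ has dimension $\rk G+\#\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $\alpha\in\Delta_0$ we have $0\le\avg_\iota\langle\alpha,\mu_\iota\rangle=\sum_{\beta\in\Delta_1}c_\beta\langle\alpha,\beta^\vee\rangle\le0$. So all terms on both sides vanish.

(b) A non-zero combination of the simple coroots of a component with non-negative coefficients pairs positively with some simple root $\alpha$ of that component. For this root $\langle\alpha,\bar\mu\rangle\ge\langle\alpha,\bar\mu-\nu\rangle>0$.

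(c) By (a), every root in $\BZ(\Delta_0\cup\Delta_1)$ lies in $\BZ\Delta_0$ or in $\BZ\Delta_1$. So $\Sigma$ consists of the roots in $\BZ\Delta_1$ and the negative roots outside $\BZ(\Delta_0\cup\Delta_1)$. The only negative roots missing from $\Sigma$ are those in $\BZ\Delta_0$, and they vanish on $\bar\mu$. The group in question is the semi-direct product of the Levi subgroup for $\Delta_1$ with the unipotent radical of the opposite parabolic subgroup for $\Delta_0\cup\Delta_1$.
\end{proof}

\begin{Lemma}\label{LemEpi}
Let $G'$ be a split almost simple group with maximal torus $T'$, and let $\eta$ be a linear form on the span of its roots which is not identically zero. A vector in a representation of $G'$ which is fixed by $T'$ and by all $U_\alpha$ with $\eta(\alpha)<0$ is fixed by $G'$.
\end{Lemma}

\begin{proof}
Let $\eta(\alpha)<0$. The vector is fixed by a Borel subgroup of the group generated by $U_\alpha$ and $U_{-\alpha}$. Its orbit under this group is the image of $\BP^1$ in an affine space, and so is a point. Thus the vector is fixed by the unipotent radicals of two opposite proper parabolic subgroups. These generate a non-trivial connected normal subgroup, which is $G'$.
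\end{proof}

The next theorem holds at every place of good reduction. Let $H^\natural$ be the smallest closed subgroup of $G$, defined over $Q^\sep$, with $H\subset H^\natural_\Omega$.

\begin{Theorem}\label{ThmHull}
The group $H^\natural$ is generated by $S$, the images of the cocharacters $\mu_\iota$, and the root subgroups $U_\alpha$ with $\alpha\in\Sigma$.
\end{Theorem}

\begin{proof}
Let $H'$ be the group generated by these subgroups. By Chevalley's theorem every closed subgroup of $G$ is the stabilizer of a line in some representation. A line defined over $Q^\sep$ is stable under $H^\natural$ if and only if it is stable under $H$. So it suffices to show that $H$ and $H'$ stabilize the same lines $Q^\sep x\subset W$. Both groups contain $F$, so we may assume that $x$ is an eigenvector of $F$, say with eigenvalue $\lambda$. We may also assume that $x$ generates $W$. Let $X$ be the set of weights of $T$ in which $x$ has a non-zero component. Then $\langle\chi,\nu\rangle=v(\lambda)/f$ for all $\chi\in X$.

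\medskip
Assume first that the line is stable under $H$. For a weight $\chi$ of $W$ let $\chi_-$ be its antidominant conjugate under the Weyl group, which is again a weight of $W$. Then
\begin{equation}\label{EqChain}
\langle\chi,\nu\rangle\;\ge\;\langle\chi_-,\nu\rangle\;\ge\;\langle\chi_-,\bar\mu\rangle\;\ge\;\avg_\iota m_\iota(W)\;=\;v(\lambda)/f\,,
\end{equation}
where the last equality is Theorem~\ref{ThmLines}. In particular $x$ has the smallest $\nu$-weight which occurs in $W$. So $x$ is fixed by all $U_\alpha$ with $\langle\alpha,\nu\rangle<0$.

For $\chi\in X$ all three inequalities in \eqref{EqChain} are equalities. The second one shows that $\chi_-$ is orthogonal to $\Delta_1$. The third one shows that $\langle\chi_-,\mu_\iota\rangle=m_\iota(W)$ for all $\iota$. The first one shows that $\chi$ is conjugate to $\chi_-$ under the stabilizer of $\nu$ in the Weyl group. This stabilizer is generated by the reflections in $\Delta_0$ and in a subset of $\Delta_1$. The latter reflections fix $\chi_-$ and commute with the former by Lemma~\ref{LemRoots}(a). Hence $\chi-\chi_-\in\BZ\Delta_0$, and Lemma~\ref{LemRoots}(a) gives
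\[
\langle\chi,\alpha^\vee\rangle=0\quad\text{for all }\alpha\in\Delta_1\,,\qquad\qquad\langle\chi,\mu_\iota\rangle=m_\iota(W)\quad\text{for all }\iota\,.
\]
So $x$ is an eigenvector for each $\mu_\iota$. It also has the smallest $\bar\mu$-weight in $W$, and is therefore fixed by all $U_\alpha$ with $\langle\alpha,\bar\mu\rangle<0$.

Let $G'$ be the almost simple subgroup of $G$ which belongs to a connected component of $\Delta_1$. Its maximal torus is generated by coroots from $\Delta_1$, so it fixes $x$. By Lemma~\ref{LemRoots}(b) we can apply Lemma~\ref{LemEpi} with $\eta=\bar\mu$, and we find that $G'$ fixes $x$. Altogether the line is stable under $H'$.

\medskip
Assume conversely that the line is stable under $H'$, and let $\chi\in X$. Then $x$ is fixed by the $U_\alpha$ with $\alpha\in\Sigma$, and hence by the coroots from $\Delta_1$. So $\langle\chi,\bar\mu\rangle=\langle\chi,\nu\rangle$. Fix $\iota$, let $P$ be the parabolic subgroup with the roots $\langle\alpha,\mu_\iota\rangle\ge0$, and let $U$ be the unipotent radical of its opposite. By Lemma~\ref{LemRoots}(c) the group $U$ fixes $x$. Since $PU$ is dense in $G$, the space $W$ is spanned by $P\cdot x$. As $x$ is an eigenvector for $\mu_\iota$, it follows that $m_\iota(W)=\langle\chi,\mu_\iota\rangle$. Thus $\avg_\iota m_\iota(W)=\langle\chi,\nu\rangle=v(\lambda)/f$, and the line is stable under $H$ by Theorem~\ref{ThmLines}.
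\end{proof}

We can now prove the first three results from the introduction.

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Part (a) is Lemma~\ref{LemDensity}. In (b) we have $S=T$, so $H$ is a smooth subgroup of $G_\Omega$ which contains $T_\Omega$. By \cite[Proposition~13.20]{Borel91} its identity component is generated by $T_\Omega$ and the root subgroups it contains. Every other component meets the normalizer of $T_\Omega$, and so contains a representative in $G(Q^\sep)$ of an element of the Weyl group. Therefore $H$ is defined over $Q^\sep$, that is, $H=H^\natural_\Omega$. Now apply Theorem~\ref{ThmHull} and Lemma~\ref{LemRoots}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTate}]
By \ref{PointRealizations} every representation of $G$ is a direct summand of the realization of an object of $\langle\ulM\rangle$. So by the Tate conjecture over $K$, statement (b) says that $H$ and $G_\Omega$ have the same invariants in $W\otimes\Omega$ for every representation $W$ of $G$.

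By Theorem~\ref{MainThm} and Lemma~\ref{LemRoots}(c), the group $H$ contains $T$ and all $U_\alpha$ with $\langle\alpha,\bar\mu\rangle<0$. If (a) holds, Lemma~\ref{LemEpi} shows that an $H$-invariant vector is fixed by every almost simple factor of $G$. These factors and $T$ generate $G$.

If $\bar\mu$ is trivial in a simple factor $G'$ of the adjoint group, then $\Delta_1$ contains no root of $G'$ by Lemma~\ref{LemRoots}(b). So $\nu$ is trivial in $G'$, and $H$ maps onto a maximal torus $T'$ of $G'$. Then $H$ fixes ${\rm Lie}\,T'\subset{\rm Lie}\,G'$ pointwise, but $G$ does not.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorPeriods}]
(a) The tensor isomorphisms between the $v$-adic and the de Rham fiber functor on $\langle\ulHM\rangle$ form an $H_w$-torsor over $L\dpl s\dpr$. The comparison isomorphism of \cite[Theorem~4.15]{HartlKim} is a point of this torsor with values in $\BC_v\dpl s\dpr$, and the periods generate its residue field. The comparison isomorphism is $\sG_L$-equivariant, so its Galois conjugates are its translates by the image of $\sG_L$ in $H_w$. These are Zariski dense. Hence the point is a generic point of the torsor, and the transcendence degree is $\dim H_w$.

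(b) By \cite[Proposition~4.9]{HartlSingh} the group $H_w$ is commutative. So $\Sigma=\emptyset$, and $\bar\mu$ and all $\mu_\iota$ are central. The Lie algebra of $G$ is the realization of a subobject $\ulN$ of $\ulM\otimes\ulM^\vee$; see \cite[\S\,8]{Deligne90}. All Hodge-Pink weights of $\ulN$ vanish. So at every place $w'$ of good reduction the Frobenius eigenvalues of $\ulN$ are units at all finite places. Since $\ulM$ is pure, for almost all $w'$ they are also units above $\infty$, and hence roots of unity. But if $w'$ has maximal rank, every root of $G$ contributes an eigenvalue of infinite order. By Theorem~\ref{MainThm}(a) the group $G$ has no roots and is a torus.

Then $\QEnd_K(\ulM)\otimes_Q\Omega$ is a product of matrix algebras whose sizes add up to $r$. So a maximal \'etale subalgebra of $\QEnd_K(\ulM)$ has dimension $r$.
\end{proof}

\section{Motives with Large Monodromy}\label{SectGL}

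In this section we write $D:=D(\ulM)\otimes Q^\sep$, and we let $m_1\le\ldots\le m_r$ be the Hodge-Pink weights of $\ulM$.

\begin{proof}[Proof of Theorem~\ref{ThmSubreps}]
An $H$-stable subspace is a sum of eigenlines of $F$, and these are defined over $Q^\sep$. A sum of $i$ eigenlines is $H$-stable if and only if its top exterior power is an $H$-stable line in $W:=\bigwedge^iD$. Since $G\supset\SL_r$, the representation $W$ is irreducible, and $m_\iota(W)=m_1+\ldots+m_i$ for all $\iota$. So Theorem~\ref{ThmLines} gives the first assertion, and (a) follows from it.

An endomorphism which commutes with $H$ is diagonal in the eigenbasis. If it is not a scalar, then $D\otimes\Omega$ is a direct sum of two stable subspaces of dimensions $i$ and $r-i$, with $0<i<r$. Adding up all slopes gives
\[
(m_1+\ldots+m_i)+(m_1+\ldots+m_{r-i})\;=\;m_1+\ldots+m_r\,.
\]
So the $i$ smallest weights have the same sum as the $i$ largest, and $m_1=m_r$. This proves (b).
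\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorDrinfeld}]
We have $G_v=\GL_r$ by \cite{Pink97}. The slopes and the Hodge-Pink weights are both $(0,\ldots,0,1)$. The characteristic polynomial of $F$ is a power of an irreducible polynomial, see \cite[\S\,4.12]{Goss96}, and its root of slope $1$ is simple. So all its roots are simple. Let $V_0\subset V:=V_v\ulM$ be the unramified hyperplane given by the \'etale part of the local shtuka. By Theorem~\ref{ThmSubreps} every proper $\sG_L$-stable subspace of $V$ lies in $V_0$.

Let $\Gamma$ be the image of inertia. It acts on $V/V_0$ by a character $\chi$ whose image is open in $Q_v^\times$; see \cite[Propositions~5.7 and 5.11]{HartlSingh}. The kernel $\Gamma_0$ of $\chi$ is a compact subgroup of $\Hom(V/V_0,V_0)$, and conjugation shows that it is stable under multiplication by $1+z^m\BF_v\dbl z\dbr$ for some $m$. So $\Gamma_0$ is stable under $z^m\BF_v\dbl z\dbr$ and is open in its $Q_v$-span. This span equals $\Hom(V/V_0,V_1)$ for a $\sG_L$-stable subspace $V_1\subset V_0$.

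On $V/V_1$ inertia acts through the commutative group $\Gamma/\Gamma_0$. Since $\chi\ne1$, the $\chi$-eigenspace in $V/V_1$ is a line complementary to $V_0/V_1$, and this line is $\sG_L$-stable. Its preimage in $V$ does not lie in $V_0$, so it is all of $V$. Hence $V_1=V_0$, and $\Gamma$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIsogeny}]
By Theorem~\ref{ThmSubreps}(b) we have $\QEnd_K(\ulM')=Q$. So by \cite{Stalder10} the monodromy group $G'$ of $\ulM'$ has reductive identity component. We replace $K$ by a finite extension over which the monodromy group $\tilde G$ of $\ulM\oplus\ulM'$ is connected, and $w$ by a place above it. This place still has maximal rank for $\ulM$, and the connected group $H_w$ does not change.

The reductive group $G'$ contains a copy of $H_w$, and so it contains a maximal torus of $\GL_r$ and all $U_\alpha$ with $\langle\alpha,\bar\mu\rangle<0$. It then also contains the opposite root subgroups, and therefore $G'=\GL_r$. The group $\tilde G\subset\GL_r\times\GL_r$ surjects onto both factors, so it is reductive.

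We apply Sections~\ref{SectLocSht} and \ref{SectPeriods} to $\ulM\oplus\ulM'$. Frobenius has the same $r$ distinct eigenvalues on $D$ and on $D':=D(\ulM')\otimes Q^\sep$. We identify both spaces with $(Q^\sep)^r$ by means of eigenbases with matching eigenvalues. Let $T\subset\GL_r$ be the diagonal torus. Then Frobenius generates the torus $\tilde S:=\{(t,t)\colon t\in T\}\subset\tilde G$, and the given isogeny of local shtukas induces an element of $T(\Omega)$.

Fix $\iota$. The Hodge-Pink lattices define flags in $D_\iota$ and $D'_\iota$, namely the images of the modules $\Fp_\iota\cap s^m\Fq_\iota$ for $m\in\BZ$. The two flags are defined over $K^\alg$ and have the same type. Let $\CF$ be the variety of flags of this type. Our assumption on the multiplicities of the weights implies $\dim\CF\ge r$. Pulling back the two flags defines a $\tilde G$-equivariant morphism $\CP_\iota\to\CF\times\CF$. The isogeny respects the Hodge-Pink lattices, so the image of $\bar\delta_\iota$ lies in the closure $Y$ of
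\[
\{\,(x,tx)\colon\ x\in\CF,\ t\in T\,\}.
\]
The variety $Y$ is stable under $\tilde S$, so by Corollary~\ref{CorTorsor} all of $\CP_\iota$ maps to $Y$. On the other hand $\dim Y\le\dim\CF+r-1<2\dim\CF$. Thus $\tilde G$ does not act transitively on $\CF\times\CF$, and $\tilde G^\der\ne\SL_r\times\SL_r$.

Every almost simple factor of $\tilde G^\der$ maps by an isogeny onto at least one of the two groups $\SL_r$. Two different factors commute, so they cannot map onto the same one. It follows that $\tilde G^\der$ is almost simple of rank $r-1$. A maximal torus of $\tilde G$ containing $\tilde S$ therefore has the same image as $\tilde S$ in $\PGL_r\times\PGL_r$, and consists of pairs $(t,ct)$ with $c\in\BG_m$. The corresponding maximal torus of $\tilde G^\der$ is connected and satisfies $c^r=1$, so it lies in $\tilde S$. Hence $D$ and $D'$ are irreducible representations of $\tilde G^\der$ with the same weights, and they are isomorphic. This means that $D'\cong D\otimes\chi$ for a character $\chi$ of $\tilde G$.

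The character $\chi^r$ belongs to the motive $\det\ulM'\otimes(\det\ulM)^\vee$, which has rank one and Hodge-Pink weight $0$. Its Frobenius eigenvalues lie in $A^\times=\BF_q^\times$. By the Chebotarev density theorem $\chi^r$ has finite order. Since $\tilde G$ is connected, $\chi=1$. So $D\cong D'$ as representations of $\tilde G$. Thus there is a non-zero morphism between the simple motives $\ulM$ and $\ulM'$, and it is an isogeny.
\end{proof}

\appendix

\section{Appendix: Three Auxiliary Lemmas}\label{Appendix}

The first lemma is the analog of a result of Fontaine on representations of finite height, and we follow his argument.

\begin{Lemma}\label{LemSubquot}
Every subquotient of the representation $V_v\ulHM$ of $\sG_L$ comes from a local shtuka over $R$.
\end{Lemma}

\begin{proof}
By duality it suffices to treat quotients. After a twist we may assume that $s^h\hat M\subset\hat\tau(\hat\sigma^*\hat M)\subset\hat M$ for some $h\ge0$. A quotient of dimension $n$ corresponds to an equivariant surjection of $\hat M\otimes L\dbl z\dbr$ onto a free $L\dbl z\dbr$-module $N$ of rank $n$ on which $\hat\tau$ is an isomorphism. Let $M'\subset N$ be the image of $\hat M$, and set $\hat N:=N\cap M'[\frac1z]$. Then $\hat N/z\hat N$ embeds into $N/zN\cong L^n$.

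Every element of $\hat N$ lies in one of the finitely generated $\hat\tau$-stable $R\dbl z\dbr$-modules $N\cap z^{-i}M'$. So its image in $L^n$ has a bounded orbit under $\hat\tau$. The vectors with bounded orbit form a bounded set, because $\|\hat\tau(\hat\sigma^*m)\|\ge c\,\|m\|^{q_v}$ for a constant $c>0$. Thus $\hat N/z\hat N$ is generated over $R$ by $n$ elements. As $\hat N$ is $z$-adically separated, it is generated over $R\dbl z\dbr$ by $n$ elements. Since it spans $N$, it is free of rank $n$.

The module $\hat N$ is $\hat\tau$-stable, and the cokernel of $\hat\tau$ on $\hat N[\frac1z]=M'[\frac1z]$ is annihilated by $s^h$. So $\det\hat\tau$ is a unit times powers of $s$ and $z$. It is prime to $z$, because $\hat\tau$ is an isomorphism on $N$. Hence $\hat N$ is the required local shtuka.
\end{proof}

For the second lemma let $E$ be a global function field over $\BF_q$, with absolute values normalized by $\log_q|b|_u=-\deg(u)\ord_u(b)$. The \emph{height} $h$ of a finite family of elements of $E$ is the degree of the least common multiple of their pole divisors.

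\begin{Lemma}\label{LemMahler}
Let $u$ be a place of $E$, let $a\in E$ satisfy $0<|a|_u<1$, let $\varrho\ge2$ be an integer, and put $a_i:=a^{\varrho^i}$. Let $y\in E\dbl\pi\dbr^n$ converge $u$-adically near $0$, and assume that its entries are linearly independent over $E(\pi)$. Assume that for all large $i$ we have $y(a_{i+1})=\Theta_i\,y(a_i)$ with matrices $\Theta_i\in\GL_n(E)$ of height $O(\varrho^i)$. Then for large $i$ the entries of $y(a_i)$ span an $E$-vector space of dimension
\[
d\;\ge\;n\cdot\frac{-\log_q|a|_u}{h(a)}\;.
\]
\end{Lemma}

\begin{proof}
The dimension $d$ is independent of $i$ for large $i$. There are $n\times d$ matrices $B_i$ over $E$ such that $y(a_i)$ lies in the span of the columns of $B_i$ over the completion $E_u$. We can take $B_{i+1}=\Theta_iB_i$, so that $h(B_i)\le c\,\varrho^i$ for a constant $c$.

Fix an integer $e\ge2$. In what follows, $O(1)$ may depend on $e$ but not on $i$. We look for a non-zero row vector $P\in E[\pi]^n$ of degree less than $e$ with $P(a_i)B_i=0$. These are $d$ linear equations in $ne$ unknowns, whose coefficients have a common pole divisor $\mathfrak d$ of degree at most $(e\,h(a)+c)\varrho^i$. For an effective divisor $\mathfrak a$ they define an $\BF_q$-linear map $\mathcal L(\mathfrak a)^{ne}\to\mathcal L(\mathfrak a+\mathfrak d)^d$ between Riemann-Roch spaces. Comparing dimensions, we find a solution with
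\[
h(P)\;\le\;\frac{d\,(e\,h(a)+c)}{ne-d}\,\varrho^i+O(1)\,.
\]
The power series $g:=P\cdot y$ is non-zero and vanishes at $a_i$. It lies in a finite dimensional $E$-vector space which does not depend on $i$. So its order $m$ at $\pi=0$ is bounded, and its leading coefficient $g_m$ is given by one of finitely many $E$-linear forms in the coefficients of $P$.

From $g(a_i)=0$ and the convergence of $y$ we obtain $\log_q|g_m|_u\le\log_q\|P\|_u+\log_q|a_i|_u+O(1)$, where $\|P\|_u$ is the largest absolute value of a coefficient of $P$. At the other places we use the triangle inequality. The product formula for $g_m$ then gives
\[
0\;\le\;h(P)+\varrho^i\log_q|a|_u+O(1)\,.
\]
We divide by $\varrho^i$ and let first $i$ and then $e$ tend to infinity. The result is $-\log_q|a|_u\le d\,h(a)/n$.
\end{proof}

The last lemma adapts Serre's theorem on Frobenius tori \cite{Serre81} to $A$-motives.

\begin{Lemma}\label{LemDensity}
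If the groups $G_v$ are connected, then the places of maximal rank have Dirichlet density one.
\end{Lemma}

\begin{proof}
Let $w$ be a place of good reduction, and let $\lambda_1,\ldots,\lambda_r$ be the eigenvalues of $F$. They generate an extension of $Q$ of degree at most $r!$. For each place of this extension consider the vector of valuations of the $\lambda_i$. It vanishes unless the place lies above $\infty$ or above the place of $Q$ under $w$. In these two cases it is proportional to the vector of slopes of an isocrystal of rank $r$, and the slopes have denominators at most $r$. At the finite place they lie between the extreme Hodge-Pink weights. At $\infty$ they are bounded for almost all $w$ by the pole orders of $\tau^{\pm1}$ on a fixed extension of $M$ to a vector bundle on $C_K$. So up to scaling only finitely many vectors occur as $w$ varies.

The lattice $\Lambda_w$ of those $(n_i)\in\BZ^r$ for which $\prod\lambda_i^{n_i}$ is a root of unity is the orthogonal complement of these vectors. Hence only finitely many lattices $\Lambda_w$ occur. The roots of unity in question lie in extensions of $Q$ of bounded degree, so their orders divide a fixed integer $N$.

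Fix a place $v'\ne\infty$. For almost all $w$ the geometric Frobenius at $w$ acts on $V_{v'}\ulM$ with the eigenvalues $\lambda_i$. If $w$ does not have maximal rank, then $(\lambda_i)$ lies in the subgroup of $\BG_m^r$ defined by $N\Lambda_w$, whose dimension is less than $\rk G_{v'}$. The characteristic polynomials of the elements of $G_{v'}$ form a variety of dimension $\rk G_{v'}$. So the Frobenius elements at all these places lie in one proper closed conjugation invariant subset of $G_{v'}$.

By the Chebotarev density theorem it remains to show that every proper closed subset of $G_{v'}$ meets the image $\Gamma$ of $\sG_K$ in a set of Haar measure zero. Otherwise choose a geometrically irreducible proper closed subset $Z$ of smallest dimension for which $\Gamma\cap Z$ has positive measure. Two different $\Gamma$-translates of $Z$ meet in a set of measure zero, so there are only finitely many translates. They cover $\Gamma$, which is impossible because $\Gamma$ is Zariski dense in the connected group $G_{v'}$.
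\end{proof}

\begin{thebibliography}{CWY24}
\small

\bibitem[AF23]{AF23} B.~Adamczewski, C.~Faverjon: \emph{A new proof of Nishioka's theorem in Mahler's method}, C.~R.\ Math.\ Acad.\ Sci.\ Paris {\bf 361} (2023); arXiv:2210.14528.

\bibitem[And86]{Anderson86} G.~Anderson: \emph{$t$-motives}, Duke Math.~J. {\bf 53} (1986), 457--502.

\bibitem[ABP04]{ABP04} G.~Anderson, W.~D.~Brownawell, M.~Papanikolas: \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann.\ of Math. {\bf 160} (2004), 237--313.

\bibitem[BB92]{BienBorel} F.~Bien, A.~Borel: \emph{Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques~I}, C.~R.\ Acad.\ Sci.\ Paris {\bf 315} (1992), 649--653.

\bibitem[Bor91]{Borel91} A.~Borel: \emph{Linear algebraic groups}, second edition, Springer 1991.

\bibitem[CWY24]{CWY24} C.-Y.~Chang, F.-T.~Wei, J.~Yu: \emph{$v$-adic periods of Carlitz motives and Chowla-Selberg formula revisited}, arXiv:2407.15024.

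\bibitem[Cole96]{Coleman96} R.~Coleman: \emph{Classical and overconvergent modular forms}, Invent.\ Math. {\bf 124} (1996), 215--241.

\bibitem[Colm93]{Colmez93} P.~Colmez: \emph{P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann.\ of Math. {\bf 138} (1993), 625--683.

\bibitem[DAd23]{DAddezio23} M.~D'Addezio: \emph{Parabolicity conjecture of $F$-isocrystals}, Ann.\ of Math. {\bf 198} (2023), 619--656.

\bibitem[Del90]{Deligne90} P.~Deligne: \emph{Cat\'egories tannakiennes}, in: The Grothendieck Festschrift~II, Birkh\"auser 1990, 111--195.

\bibitem[DM82]{DM82} P.~Deligne, J.~Milne: \emph{Tannakian categories}, in: Lecture Notes in Math. {\bf 900}, Springer 1982, 101--228.

\bibitem[Fer18a]{Fernandes1} G.~Fernandes: \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann.\ Inst.\ Fourier {\bf 68} (2018); arXiv:1707.08033.

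\bibitem[Fer18b]{Fernandes2} G.~Fernandes: \emph{Regular extensions and algebraic relations between values of Mahler functions in positive characteristic}, arXiv:1808.00719.

\bibitem[GL11]{GL11} A.~Genestier, V.~Lafforgue: \emph{Th\'eorie de Fontaine en \'egales caract\'eristiques}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er. {\bf 44} (2011), 263--360.

\bibitem[GV04]{GV04} E.~Ghate, V.~Vatsal: \emph{On the local behaviour of ordinary $\Lambda$-adic representations}, Ann.\ Inst.\ Fourier {\bf 54} (2004), 2143--2162.

\bibitem[Gos96]{Goss96} D.~Goss: \emph{Basic structures of function field arithmetic}, Springer 1996.

\bibitem[Har11]{Hartl11} U.~Hartl: \emph{Period spaces for Hodge structures in equal characteristic}, Ann.\ of Math. {\bf 173} (2011), 1241--1358.

\bibitem[HJ20]{HartlJuschka} U.~Hartl, A.-K.~Juschka: \emph{Pink's theory of Hodge structures and the Hodge conjecture over function fields}, in: $t$-motives: Hodge structures, transcendence and other motivic aspects, EMS 2020.

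\bibitem[HK20]{HartlKim} U.~Hartl, W.~Kim: \emph{Local shtukas, Hodge-Pink structures and Galois representations}, in the same volume; arXiv:1512.05893.

\bibitem[HS20]{HartlSingh} U.~Hartl, R.~K.~Singh: \emph{Periods of Drinfeld modules and local shtukas with complex multiplication}, J.~Inst.\ Math.\ Jussieu {\bf 19} (2020), 175--208; version with erratum at arXiv:1603.03194.

\bibitem[Kat79]{Katz79} N.~Katz: \emph{Slope filtration of $F$-crystals}, Ast\'erisque {\bf 63} (1979), 113--163.

\bibitem[Mat26]{Matsuzuki26} D.~Matsuzuki: \emph{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem[Pap08]{Papanikolas08} M.~Papanikolas: \emph{Tannakian duality for Anderson-Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent.\ Math. {\bf 171} (2008), 123--174.

\bibitem[Pin97]{Pink97} R.~Pink: \emph{The Mumford-Tate conjecture for Drinfeld modules}, Publ.\ Res.\ Inst.\ Math.\ Sci. {\bf 33} (1997), 393--425.

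\bibitem[Ser68]{Serre68} J.-P.~Serre: \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin 1968.

\bibitem[Ser81]{Serre81} J.-P.~Serre: \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, in: \OE uvres~IV, Springer 2000.

\bibitem[Sta10]{Stalder10} N.~Stalder: \emph{The semisimplicity conjecture for $A$-motives}, Compos.\ Math. {\bf 146} (2010), 561--598.

\bibitem[Tag95]{Taguchi95} Y.~Taguchi: \emph{The Tate conjecture for $t$-motives}, Proc.\ Amer.\ Math.\ Soc. {\bf 123} (1995), 3285--3287.

\bibitem[Tam94]{Tamagawa94} A.~Tamagawa: \emph{Generalization of Anderson's $t$-motives and Tate conjecture}, RIMS K\^oky\^uroku {\bf 884} (1994), 154--159.

\bibitem[Wei26]{Wei26} F.-T.~Wei: \emph{$v$-adic Chowla-Selberg formula over function fields}, arXiv:2609.23287.

\end{thebibliography}

\end{document}
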